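\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathsf{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On 3D NLS outside freely moving rigid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Large data scattering for the defocusing cubic Schr\"odinger equation in 3 dimensions is known outside one fixed star-shaped obstacle. The method breaks down for a general family of such obstacles, which may trap rays. Here the obstacles are rigid bodies of finite mass, moved by the pressure of the wave. We prove global existence and uniqueness for this coupled system. For star-shaped bodies, in any number and with any masses, we prove that every solution scatters: the wave approaches a free wave and the momenta of the bodies converge.
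\end{abstract}

\maketitle

\section{Introduction and Background}

This paper concerns the Schr\"odinger equation in the complement of $N$ moving bodies, with Dirichlet condition on each of them:
\begin{equation}\label{nls}
\begin{aligned}
&i\partial_tu+\Delta u=\alpha|u|^2u\quad\text{in }\ \Omega(t)=\R^3\setminus\textstyle\bigcup_{k=1}^NB_k(t),\qquad\alpha\in\{0,1\},\\
&u|_{\partial\Omega(t)}=0,\qquad u(0)=u_0 .
\end{aligned}
\end{equation}
The bodies are rigid: $B_k(t)=q_k(t)+Q_k(t)B_k$ with $q_k\in\R^3$ and $Q_k\in SO(3)$. Each $B_k$ is a compact domain with smooth boundary, with center of mass at the origin, mass $m_k>0$ and positive definite inertia matrix $\mathcal I_k$. Its angular velocity $\omega_k$ is defined by $\dot Q_kx=\omega_k\times Q_kx$, and its momenta are
$$p_k=m_k\dot q_k,\qquad \ell_k=Q_k\mathcal I_kQ_k^{T}\omega_k .$$
Let $n$ be the unit normal pointing into $\Omega(t)$. The wave exerts the pressure $|\partial_nu|^2$ on the boundary, and the bodies obey Newton's laws:
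\begin{equation}\label{newton}
\begin{aligned}
\dot p_k&=-\int_{\partial B_k(t)}|\partial_nu|^2\,n\,d\sigma-\nabla_{q_k}\mathcal W,\\
\dot\ell_k&=-\int_{\partial B_k(t)}|\partial_nu|^2\,(x-q_k)\times n\,d\sigma .
\end{aligned}
\end{equation}
The potential $\mathcal W=\sum_{k<l}W_{kl}(|q_k-q_l|)$ keeps the bodies apart. With $r_k=\max_{B_k}|x|$, we assume that $W_{kl}\in C^2(r_k+r_l,\infty)$ is nonnegative and nonincreasing, and tends to $+\infty$ at $r_k+r_l$. It may vanish outside an arbitrarily small neighborhood of $r_k+r_l$, or it may have a long range tail.

The system conserves the mass $M=\int|u|^2dx$ and the energy
\begin{equation}\label{energy}
E=\int_{\Omega(t)}\Big(|\nabla u|^2+\frac\alpha2|u|^4\Big)dx+\sum_k\Big(\frac{|p_k|^2}{2m_k}+\frac{\omega_k\cdot\ell_k}{2}\Big)+\mathcal W .
\end{equation}
In our units the wave has momentum density $j=\im(\bar u\nabla u)$ and inertial mass density $\frac12|u|^2$, so the total inertial mass is
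$$\m=\tfrac12M+\textstyle\sum_km_k .$$

For fixed obstacles, Burq, G\'erard, and Tzvetkov developed in \cite{BGT} the Cauchy theory under a non-trapping assumption. Planchon and Vega \cite{PV} adapted to domains the interaction Morawetz inequality of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT04}, and obtained scattering for the cubic equation outside one star-shaped obstacle. Ivanovici and Planchon \cite{IP} reached the powers between cubic and quintic in the same geometry, and Killip, Visan, and Zhang \cite{KVZ} treated the quintic power outside a strictly convex obstacle.

Several obstacles trap rays, and much less is known. Planchon proved in \cite{P} that smooth solutions of the cubic equation are global on any bounded smooth domain. Lafontaine \cite{L} obtained global linear Strichartz estimates outside certain families of strictly convex obstacles. But two star-shaped obstacles may face each other with concave parts and create a stable periodic ray. The quasimodes of Ralston \cite{R} then give linear waves that stay trapped for longer than any power of their frequency. To our knowledge, large data scattering is open for such fixed configurations.

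The system \eqref{nls}--\eqref{newton} belongs to a second line of work, on classical particles coupled to a field. There the basic question is whether particles and field eventually decouple. Komech and Spohn \cite{KS} answered it for one particle and a scalar wave field, under a nonresonance condition. For one particle and a linear Schr\"odinger field, Komech and Kopylova \cite{KK} and Fr\"ohlich, Gang, and Soffer \cite{FGS} obtained perturbative results. In these works the coupling is through a smooth form factor. We are not aware of a published large data result for several particles and a Schr\"odinger field, or for a coupling through a boundary condition.

We answer this question for \eqref{nls}--\eqref{newton}, with no smallness assumption and no assumption on trapped rays. The reason is that a trapped wave pushes the bodies apart. To see this, we write one interaction Morawetz functional for the total mass distribution, wave and bodies together. The boundary terms coming from the tensor product $u(x)u(y)$ have no sign, and neither do those coming from the recoil of the bodies. Their sum involves only differences of the gradient of the weight, and a suitable weight makes it positive. Convexity arguments of this kind for purely classical particles go back to Vaserstein \cite{V} and Illner \cite{I}.

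We use two results from the literature. The first follows from the endpoint Strichartz estimate of Keel and Tao \cite{KT} and the embedding $W^{1,6}(\R^3)\subset L^\infty$:
\begin{equation}\label{strichartz}
\|e^{it\Delta}\phi_0\|_{L^2(\R;L^\infty(\R^3))}\lesssim\|\phi_0\|_{H^1(\R^3)} .
\end{equation}
Throughout, $e^{it\Delta}$ is the free group on $\R^3$. The second is the following.

\begin{theorem}[Kato \cite{K53,K73}]\label{kato}
Let $\mathcal A(t)$, $0\le t\le T$, be self-adjoint operators on a Hilbert space $\mathcal H$ with a common domain $D$, whose graph norms are uniformly equivalent to a fixed norm on $D$. Assume that $\mathcal A$ is Lipschitz with values in $\mathcal L(D,\mathcal H)$, with constant $b$. Then $i\partial_tf=\mathcal A(t)f$ has a unitary propagator. It is strongly continuous on $D$, with norm at most $Ce^{CbT}$ there, where $C$ depends only on the equivalence constants.
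\end{theorem}

Functions on $\Omega(t)$ are always extended by zero to $\R^3$.

\begin{definition}
A function $f(t,x)$ is \emph{regular} on a time interval $I$ if $f\in C^1(I;L^2(\R^3))\cap C(I;H^1(\R^3))$ and $f(t)\in H^2\cap H^1_0(\Omega(t))$ with locally bounded norm. A \emph{solution} consists of $C^2$ curves $(q_k,Q_k)$ with $|q_k-q_l|>r_k+r_l$ for $k\ne l$, and of a regular function $u$, which satisfy \eqref{nls} and \eqref{newton}.
\end{definition}

Our first result holds for bodies of any shape.

\begin{theorem}\label{existence}
Let the initial positions, orientations and momenta of the bodies be given, with $|q_k(0)-q_l(0)|>r_k+r_l$ for $k\neq l$, and let $u_0\in H^2\cap H^1_0(\Omega(0))$. Then \eqref{nls}--\eqref{newton} has a unique solution. It is defined for all $t\in\R$, and it conserves $M$ and $E$.
\end{theorem}

For the long time behavior, we assume that each body is strictly star-shaped with respect to its own center of mass:
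\begin{equation}\label{star}
x\cdot n\ge\gamma>0\qquad\text{for }x\in\partial B_k,\quad 1\le k\le N .
\end{equation}

\begin{theorem}\label{scattering}
Assume \eqref{star}. Then every solution satisfies
\begin{equation}\label{main}
\begin{aligned}
\sum_km_k\int_\R\int_{\partial B_k(t)}|\partial_nu|^2\,d\sigma dt&+2\pi\int_\R\int_{\Omega(t)}|u|^4\,dxdt\\
+\sum_{k<l}(m_k+m_l)\int_\R&\big|W_{kl}'(|q_k-q_l|)\big|\,dt\ \le\ K\,(2\m)^{3/2}E^{1/2},
\end{aligned}
\end{equation}
where $K$ depends only on $\gamma$, $\max_kr_k$ and $\m/\min_km_k$. If all the $B_k$ are balls centered at the origin, one may take $K=1$.

Moreover, the solution scatters. There are $u_\pm\in H^1(\R^3)$ and vectors $p_k^\pm,\ell_k^\pm$ such that, as $t\to\pm\infty$,
$$p_k(t)\to p_k^\pm,\qquad\ell_k(t)\to\ell_k^\pm,\qquad\|u(t)-e^{it\Delta}u_\pm\|_{H^s(\R^3)}\to0\quad\text{for all }s<1 .$$
\end{theorem}

\begin{rem}
In particular $\|u_\pm\|_{L^2}^2=M$, so no part of the wave stays attached to the bodies. We do not prove convergence in the norm of $H^1$ itself. The bound \eqref{main} degenerates as $m_k\to\infty$, so the theorem says nothing about fixed obstacles.
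\end{rem}

\section{Construction of global solutions (Proof of Theorem \ref{existence})}

The system is time reversible, so we consider $t\ge0$. We write $L=i\partial_t+\Delta$, and $\|\cdot\|$ is the $L^2$ norm in space. For a matrix $S$ we write $S(\xi,\eta)=\sum S_{ab}\xi_a\eta_b$.

We start with the multiplier identity. The velocity of the boundary does not appear in it.

\begin{lemma}\label{multiplier}
Let $f$ be regular, and let $X(t,x)$ be a real vector field which is continuous and bounded together with $\partial_tX$ and its space derivatives. Then
\begin{equation}\label{mult}
\begin{aligned}
\frac{d}{dt}\int X\cdot\im(\bar f\nabla f)={}&\int\partial_tX\cdot\im(\bar f\nabla f)+2\re\int\nabla X(\nabla f,\nabla\bar f)\\
&-\frac12\int(\Delta\dv X)|f|^2+\int_{\partial\Omega(t)}X\cdot n\,|\partial_nf|^2\\
&+\re\int_{\Omega(t)}Lf\,\big(2X\cdot\nabla\bar f+\bar f\dv X\big).
\end{aligned}
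\end{equation}
The same identity holds on $\Omega(t)\times\Omega(t)\subset\R^6$ for a product $f_1(t,x)f_2(t,y)$ of regular functions.
\end{lemma}

\begin{proof}
Let $\mathcal D=X\cdot\nabla+\frac12\dv X$. The integral on the left is $\langle-i\mathcal Df,f\rangle$, and $-i\mathcal D$ is symmetric on $H^1$ of the whole space. Its derivative is therefore the first term on the right, plus
$$2\re\langle\partial_tf,-i\mathcal Df\rangle=2\re\int_{\Omega(t)}(Lf-\Delta f)\,\mathcal D\bar f .$$
It remains to use Rellich's identity
\begin{equation}\label{rellich}
-2\re\int_{\Omega}\Delta f\,\mathcal D\bar f=2\re\int_\Omega\nabla X(\nabla f,\nabla\bar f)-\frac12\int_\Omega(\Delta\dv X)|f|^2+\int_{\partial\Omega}X\cdot n\,|\partial_nf|^2 .
\end{equation}
This is an integration by parts, valid for $f\in H^2\cap H^1_0$ on Lipschitz domains, hence also on $\Omega\times\Omega$.
\end{proof}

Next we remove the motion of the boundary by a volume preserving change of variables, as is usual in fluid mechanics \cite{IW}. Consider a motion with $|q_k-q_l|\ge r_k+r_l+5\delta$ for $k\ne l$. Take $\chi_k\in C_0^\infty(\{|y|<r_k+2\delta\})$ equal to $1$ for $|y|\le r_k+\delta$, and put
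$$V(t,x)=\frac12\sum_k\curl\Big[\chi_k(x-q_k)\big(\dot q_k\times(x-q_k)-|x-q_k|^2\omega_k\big)\Big].$$
This field is divergence free, and it equals $\dot q_k+\omega_k\times(x-q_k)$ near $B_k(t)$. Its flow $\Phi_t$ maps $\Omega(0)$ onto $\Omega(t)$, and $f\mapsto\tilde f=f\circ\Phi_t$ is unitary.

Under this map, $D_t=\partial_t+V\cdot\nabla$ becomes $\partial_t$. The Dirichlet operator $H=-\Delta$ on $\Omega(t)$ becomes $-\dv\big((D\Phi_t)^{-1}(D\Phi_t)^{-T}\nabla\big)$, with the fixed domain $D=H^2\cap H^1_0(\Omega(0))$. We use this identification whenever we differentiate an operator in time. It gives
\begin{equation}\label{Hdot}
\dot H:=[D_t,H]=\dv\big((\nabla V+\nabla V^T)\nabla\,\cdot\,\big),\qquad[D_t,V\cdot\nabla]=\partial_tV\cdot\nabla .
\end{equation}
Equation \eqref{nls} reads
\begin{equation}\label{flat}
iD_tu=\mathcal A(t)u+\alpha|u|^2u,\qquad\mathcal A=H+iV\cdot\nabla ,
\end{equation}
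and $\mathcal A(t)$ is self-adjoint with domain $D$. By elliptic regularity, a solution $u$ of \eqref{flat} is regular if and only if $\tilde u\in C(I;D)\cap C^1(I;L^2)$.

\begin{proposition}\label{local}
The data of Theorem \ref{existence} give rise to a unique solution on a maximal interval $[0,T^*)$. It conserves $M$ and $E$. If $T^*<\infty$, then $\|u(t)\|_{H^2(\Omega(t))}$ is unbounded.
\end{proposition}

\begin{proof}
Fix $\delta$ with $|q_k(0)-q_l(0)|\ge r_k+r_l+6\delta$. For $b\ge1$ and $T\le1/b$, let $\mathcal Z$ be the set of $b$-Lipschitz curves $z=(p_k,\ell_k)_k$ on $[0,T]$ with the given initial value. It is complete for the uniform norm.

Each $z\in\mathcal Z$ determines a motion through the ordinary differential equations for $q_k$ and $Q_k$. The velocities are bounded independently of $b$, so the separation $5\delta$ persists if $T$ is small. The Lipschitz constant of $\mathcal A$ is $O(b)$. The cubic term is locally Lipschitz on $D$. By Theorem \ref{kato} and Picard iteration, \eqref{flat} has a unique regular solution with $\|\tilde u\|_D\le C_0$ on $[0,T]$, provided $T\le T_0$. The constants $C_0$ and $T_0$ do not depend on $b$.

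Define $\Gamma z$ by integrating the right-hand side of \eqref{newton} from the given initial value. By the trace theorem, $\Gamma z$ is $C^1$, with derivative bounded by a constant $b_0\geq1$ independent of $b$. So $\Gamma$ maps $\mathcal Z$ into itself if $b\ge b_0$.

Let $z,z'\in\mathcal Z$ and $d=\|z-z'\|_\infty$. The corresponding positions and flows differ by $O(Td)$, and the fields $V,V'$ differ by $O(d)$, in every $C^m$ norm. Hence $\|\mathcal A-\mathcal A'\|_{D\to L^2}\lesssim d$, and the $L^2$ energy estimate gives
$$\sup_{[0,T]}\|\tilde u-\tilde u'\|\lesssim Td .$$

This norm is too weak to compare the pressures directly. Instead, apply \eqref{mult} to $u$ with $X=\chi_k(x-q_k)e$ and with $X=\chi_k(x-q_k)\,e\times(x-q_k)$, where $e\in\R^3$. This expresses the time integrals of the pressure terms in \eqref{newton} through volume integrals. After the change of variables, these are finite sums of terms
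$$\int c\,\partial^\beta\tilde u\,\partial^{\beta'}\bar{\tilde u}\quad(|\beta|,|\beta'|\le1)\qquad\text{and}\qquad\int c\,|\tilde u|^4,$$
with smooth coefficients $c$. Each term is Lipschitz in $\tilde u$ for the $L^2$ norm on bounded subsets of $D$, because a derivative on $\tilde u-\tilde u'\in H^1_0$ can be integrated by parts. In the terms that are integrated in time, the coefficients for $z$ and $z'$ differ by $O(d)$. In the endpoint terms they involve only positions and flows, and differ by $O(Td)$. The contributions of $\mathcal W$ also differ by $O(Td)$.

Thus $\|\Gamma z-\Gamma z'\|_\infty\lesssim Td$, and $\Gamma$ has a unique fixed point if $T$ is small. The momenta of any solution belong to $\mathcal Z$ for some $b\ge b_0$ and some small $T$, which gives uniqueness.

Mass conservation follows from \eqref{flat}. For the energy, write
$$\frac d{dt}\|\nabla u\|^2=\langle\dot Hu,u\rangle+2\re\langle V\cdot\nabla u,Hu\rangle+2\re\langle\partial_tu,Hu\rangle .$$
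By \eqref{Hdot} and \eqref{rellich} with $X=V$, the first two terms add up to $\int_{\partial\Omega}V\cdot n\,|\partial_nu|^2$. By \eqref{nls}, the third is $-\frac\alpha2\frac d{dt}\int|u|^4$. By \eqref{newton}, the rest of \eqref{energy} has derivative
$$\sum_k\big(\dot q_k\cdot\dot p_k+\omega_k\cdot\dot\ell_k\big)+\frac{d\mathcal W}{dt}=-\int_{\partial\Omega}V\cdot n\,|\partial_nu|^2 .$$
Hence $E$ is constant.

If $T^*<\infty$, the velocities are therefore bounded, and each distance $|q_k-q_l|$ stays in a compact subset of $(r_k+r_l,\infty)$. A bound on $\|u\|_{H^2}$ would then give a uniform local existence time, contradicting maximality.
\end{proof}

Suppose now that $T^*<\infty$. Fix $\delta$ such that the separation $5\delta$ holds on $[0,T^*)$. Until the end of this section, implicit constants may depend on the data and on $T^*$. In particular $\|u\|_{H^1}\lesssim1$, and $V$ is bounded with all its space derivatives. Set
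$$v=D_tu,\qquad\Lambda(t)=\big(4+\|v(t)\|^2\big)^{1/2},\qquad\Lambda_I=\sup_I\Lambda .$$
The equation gives $\|u\|_{H^2(\Omega(t))}\lesssim\Lambda$. Also $\int_{\partial\Omega}|\partial_nu|^2\lesssim\|u\|_{H^1}\|u\|_{H^2}$, so \eqref{newton} gives $\|\partial_tV\|_\infty\lesssim\Lambda$. Differentiating \eqref{flat}, we get in the dual of $D$
\begin{equation}\label{veq}
iD_tv-\mathcal Av=\dot Hu+i\partial_tV\cdot\nabla u+\alpha\big(2|u|^2v+u^2\bar v\big).
\end{equation}
The right-hand side is continuous in $L^2$. Testing against the propagator of Theorem \ref{kato} shows that $v$ obeys Duhamel's formula, and so
\begin{equation}\label{growth}
\frac d{dt}\Lambda^2\lesssim\Lambda^2+\|uv\|^2 .
\end{equation}
Since $\||u|^2v\|_{L^{6/5}}\le\|u\|_{L^6}^2\|v\|$, we also deduce from \eqref{flat} and \eqref{veq} that
\begin{equation}\label{sources}
\|(iD_t-H)u\|\lesssim1,\qquad\|(iD_t-H)v\|_{H^{-1}(\Omega(t))}\lesssim\Lambda .
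\end{equation}

The next estimate is a version for moving domains of the bilinear estimate of Planchon \cite{P}. Like his, it comes from a virial identity for a tensor product.

\begin{proposition}\label{bilinear}
For every compact interval $I\subset[0,T^*)$ and every $\lambda_0\ge1$,
$$\int_I\|uv\|^2dt\lesssim\Lambda_I^2\Big(\lambda_0^{-1}+|I|\big(\lambda_0^3+\log\Lambda_I\big)\Big).$$
\end{proposition}

Theorem \ref{existence} follows by the logarithmic argument of Brezis and Gallouet \cite{BG}. By Proposition \ref{local}, $\Lambda$ is unbounded. For large integers $a$, let $t_a$ be the first time at which $\Lambda=2^a$. Integrate \eqref{growth} over $I=[t_a,t_{a+1}]$, where $\Lambda_I=2^{a+1}$. Proposition \ref{bilinear} gives
$$\tfrac34\le C\lambda_0^{-1}+C(t_{a+1}-t_a)(\lambda_0^3+a),$$
with $C\ge1$ independent of $a$ and $\lambda_0$. Choosing $\lambda_0=4C$, we find $t_{a+1}-t_a\gtrsim1/a$. The sum over $a$ diverges, which contradicts $T^*<\infty$.

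It remains to prove Proposition \ref{bilinear}. For $\lambda\ge1$ let
$$G_\lambda=(\lambda^2+H)^{-1},\qquad R_\lambda=\lambda^2G_\lambda,\qquad S_\lambda=G_\lambda^{1/2}=\frac2\pi\int_0^\infty G_{\sqrt{\lambda^2+\mu^2}}\,d\mu .$$
We have $[D_t,G_\lambda]=-G_\lambda\dot HG_\lambda$ and $|\langle\dot Hf,g\rangle|\lesssim\|\nabla f\|\|\nabla g\|$. Since $\|\nabla G_\lambda\|_{L^2\to L^2}\le\lambda^{-1}$, this yields
\begin{equation}\label{comm}
\|[D_t,R_\lambda]f\|\lesssim\lambda^{-1}\|\nabla f\|\quad(f\in H^1_0),\qquad\|[D_t,S_\lambda]f\|\lesssim\lambda^{-1}\|f\|\quad(f\in L^2).
\end{equation}
These operators are essentially local at scale $1/\lambda$, in the following sense. We write $\langle z\rangle=(1+|z|^2)^{1/2}$.

\begin{lemma}\label{weighted}
There is an absolute constant $\epsilon\in(0,\frac14)$ with the following property. For $x_0\in\Omega(t)$ and $\theta(x)=\exp(-\epsilon\langle\lambda(x-x_0)\rangle)$, and for all $f,f_0,f_1\in L^2(\Omega(t))$ with $f_1$ vector valued,
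\begin{align}
|R_\lambda f(x_0)|&\lesssim\lambda^{3/2}\|\theta f\|,\label{w1}\\
\|\theta R_\lambda(f_0+\dv f_1)\|&\lesssim\|\theta f_0\|+\lambda\|\theta f_1\|,\label{w2}\\
\|\theta f\|&\lesssim\|\theta\nabla S_\lambda f\|+\lambda\|\theta S_\lambda f\| .\label{w3}
\end{align}
\end{lemma}

\begin{proof}
By the maximum principle, the kernel of $R_\lambda$ lies between $0$ and $\lambda^2e^{-\lambda|x-y|}/(4\pi|x-y|)$. The Cauchy--Schwarz inequality gives \eqref{w1}.

Note that $|\nabla\theta|\le\epsilon\lambda\theta$ and $|\Delta\theta|\le4\epsilon\lambda^2\theta$. Let $\kappa\ge\lambda$ and $h=G_\kappa(f_0+\dv f_1)$. Testing the equation for $h$ against $\theta^2\bar h$, we obtain, uniformly in $\epsilon\le\frac14$,
\begin{equation}\label{agmon}
\|\theta\nabla h\|+\kappa\|\theta h\|\lesssim\kappa^{-1}\|\theta f_0\|+\|\theta f_1\| .
\end{equation}
The case $\kappa=\lambda$ gives \eqref{w2}.

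For \eqref{w3}, use $\theta G_\kappa-G_\kappa\theta=G_\kappa[H,\theta]G_\kappa$. By \eqref{agmon}, we have $\|[H,\theta]G_\kappa f\|\lesssim\epsilon\lambda\kappa^{-1}\|\theta f\|$. By the spectral theorem, $\|S_\lambda^{-1}G_\kappa\|_{L^2\to L^2}\le\kappa^{-1}$. The integral formula for $S_\lambda$ then gives
$$\|S_\lambda^{-1}\theta S_\lambda f-\theta f\|\lesssim\epsilon\|\theta f\|\int_0^\infty\frac{\lambda\,d\mu}{\lambda^2+\mu^2}\lesssim\epsilon\|\theta f\| .$$
For small $\epsilon$ it follows that $\|\theta f\|\le2\|S_\lambda^{-1}\theta S_\lambda f\|$. Finally, $\|S_\lambda^{-1}h\|^2=\|\nabla h\|^2+\lambda^2\|h\|^2$ for $h\in H^1_0$.
\end{proof}

We will use the following weights here and in the next section.

\begin{rem}\label{rho}
For $\tau>0$ let $\rho_\tau(z)=\sqrt{\tau^2+|z|^2}$ on $\R^3$. Then $|\nabla\rho_\tau|\le1$ and
$$\nabla^2\rho_\tau=\frac{\mathrm{Id}}{\rho_\tau}-\frac{z\otimes z}{\rho_\tau^3}\ge\frac{\tau^2}{\rho_\tau^3}\,\mathrm{Id},\qquad-\Delta^2\rho_\tau=\frac{15\tau^4}{\rho_\tau^7}.$$
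As $\tau\to0$, the functions $-\frac1{8\pi}\Delta^2\rho_\tau$ form an approximate identity.
\end{rem}

\begin{proof}[Proof of Proposition \ref{bilinear}]
Since $\lambda\partial_\lambda R_\lambda=2R_\lambda(1-R_\lambda)$, we can write
\begin{equation}\label{calderon}
u=R_{\lambda_0}^3u+6\int_{\lambda_0}^\infty u_\lambda\,\frac{d\lambda}\lambda,\qquad u_\lambda=R_\lambda^2g_\lambda,\qquad g_\lambda=R_\lambda(1-R_\lambda)u .
\end{equation}
The function $g_\lambda$ is regular. Put
$$c_\lambda(t)=\lambda\|g_\lambda\|+\|\nabla g_\lambda\|+\|Lg_\lambda\|_{L^2(\Omega(t))}.$$
We have $L=(iD_t-H)-iV\cdot\nabla$, so \eqref{comm} gives
$$\|Lg_\lambda\|_{L^2(\Omega(t))}\lesssim\|R_\lambda(1-R_\lambda)(iD_t-H)u\|+\lambda^{-1}+\|\nabla g_\lambda\| .$$
The operator $R_\lambda(1-R_\lambda)$ is the function $s/(1+s)^2$ of $s=H/\lambda^2$. By the spectral theorem and \eqref{sources}, at each time
\begin{equation}\label{square}
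\sup_{\lambda\ge1}c_\lambda^2+\int_1^\infty c_\lambda^2\,\frac{d\lambda}\lambda\lesssim1 .
\end{equation}

We claim that
\begin{equation}\label{single}
\int_I\|u_\lambda v\|^2dt\lesssim\Lambda_I^2\Big(\lambda^{-1}+\int_Ic_\lambda^2\,dt\Big).
\end{equation}
It is enough to prove this with $R_\kappa v$ in place of $v$, uniformly in $\kappa\ge1$, and then let $\kappa\to\infty$. The function $w=S_\lambda R_\kappa v$ is regular. By \eqref{sources} and \eqref{comm},
$$\lambda\|w\|+\|\nabla w\|+\|Lw\|_{L^2(\Omega(t))}\lesssim\Lambda .$$
Hence the tensor product $U(t,x,y)=w(t,x)g_\lambda(t,y)$ satisfies, on $\Omega(t)\times\Omega(t)$,
\begin{equation}\label{Ubound}
\lambda\|U\|+\|\nabla_{x,y}U\|+\|(i\partial_t+\Delta_{x,y})U\|\lesssim\lambda^{-1}c_\lambda\Lambda .
\end{equation}

Extend the normal of each $B_k$ to a smooth field supported in $|y|<r_k+\delta$, and move it rigidly with the body. The sum $\mathbf n(t,x)$ of these fields is bounded together with $\partial_t\mathbf n$ and its space derivatives. Apply Lemma \ref{multiplier} to $U$ with
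$$X=\big(\nabla\rho_{1/\lambda}(x-y)+\mathbf n(t,x),\ -\nabla\rho_{1/\lambda}(x-y)+\mathbf n(t,y)\big).$$
The boundary term is nonnegative, because $|\nabla\rho_{1/\lambda}|\le1$. We have $|X|\lesssim1$ and $|\dv X|\lesssim\lambda$. The contribution of $\mathbf n$ to the first three terms of \eqref{mult} is $O(\|U\|_{H^1}^2)$. So Remark \ref{rho}, \eqref{square} and \eqref{Ubound} give
\begin{equation}\label{tensor}
\lambda\int_I\iint\frac{|(\nabla_x-\nabla_y)U|^2+\lambda^2|U|^2}{\langle\lambda(x-y)\rangle^7}\,dxdydt\lesssim\Lambda_I^2\Big(\lambda^{-3}+\lambda^{-2}\int_Ic_\lambda^2\,dt\Big).
\end{equation}

Now let $\theta=\exp(-\epsilon\langle\lambda(x-y)\rangle)$ and $f=R_\lambda g_\lambda$, so that $u_\lambda=R_\lambda f$. Using \eqref{w1} in the variable $y$, and then \eqref{w3} in the variable $x$, we get
\begin{align*}
\|u_\lambda R_\kappa v\|^2&\lesssim\lambda^3\iint\theta^2|f(y)|^2|R_\kappa v(x)|^2\\
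&\lesssim\lambda^3\iint\theta^2|f(y)|^2\big(|\nabla w(x)|^2+\lambda^2|w(x)|^2\big).
\end{align*}
With $R_\lambda$ acting in $y$, we have
$$w(x)f(y)=R_\lambda U,\qquad\nabla w(x)f(y)=R_\lambda\big((\nabla_x-\nabla_y)U+\nabla_yU\big).$$
By \eqref{w2}, it follows that
$$\|u_\lambda R_\kappa v\|^2\lesssim\lambda^3\iint\theta^2\big(|(\nabla_x-\nabla_y)U|^2+\lambda^2|U|^2\big).$$
Since $\theta^2\lesssim\langle\lambda(x-y)\rangle^{-7}$, the claim \eqref{single} follows from \eqref{tensor}.

Finally we sum the pieces in \eqref{calderon}. By \eqref{w1},
$$\|R_{\lambda_0}^3u\|_\infty\lesssim\lambda_0^{3/2},\qquad\|u_\lambda\|_\infty\lesssim\lambda^{3/2}\|g_\lambda\|\lesssim\lambda^{-1/2}\Lambda .$$
So the first term of \eqref{calderon} and the range $\lambda\ge\Lambda_I^2$ contribute $O(\Lambda_I\lambda_0^{3/2}|I|^{1/2})$ to $\|uv\|_{L^2(I\times\R^3)}$. On the remaining range we use \eqref{single}, the Cauchy--Schwarz inequality and \eqref{square}:
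$$\int_{\lambda_0\le\lambda\le\Lambda_I^2}\|u_\lambda v\|_{L^2(I\times\R^3)}\frac{d\lambda}\lambda\lesssim\Lambda_I\Big(\lambda_0^{-1/2}+\big(|I|\log\Lambda_I\big)^{1/2}\Big).$$
This proves Proposition \ref{bilinear}, and with it Theorem \ref{existence}.
\end{proof}

\section{Scattering for the coupled system (Proof of Theorem \ref{scattering})}

The main point is the bound \eqref{main}, from which scattering follows quickly. We describe the wave and the bodies by a single mass distribution and a single momentum distribution,
$$\nu=\frac12|u|^2dx+\sum_km_k\delta_{q_k},\qquad P=j\,dx+\sum_kp_k\delta_{q_k} .$$
The total mass of $\nu$ is $\m$. The following interaction Morawetz inequality holds for bodies of any shape. We prove it in Section \ref{proofmorawetz}.

\begin{proposition}\label{morawetz}
Let $\rho$ be a smooth radial convex function on $\R^3$ with $\Delta^2\rho\le0$, whose derivatives of each positive order are bounded. For $x\in\partial B_k(t)$ define
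\begin{equation}\label{beta}
\beta_k(t,x)=\int n\cdot\big(\nabla\rho(x-y)-\nabla\rho(q_k-y)\big)\,d\nu(y).
\end{equation}
Then, for every solution and every bounded interval $I$,
\begin{multline*}
\sum_k\int_I\int_{\partial B_k(t)}\beta_k|\partial_nu|^2\,d\sigma dt-\frac14\int_I\iint\Delta^2\rho(x-y)|u(x)|^2|u(y)|^2\,dxdydt\\
+\sum_{k<l}(m_k+m_l)\int_I|\nabla\rho(q_k-q_l)|\,\big|W_{kl}'(|q_k-q_l|)\big|\,dt\ \le\ \|\nabla\rho\|_\infty(2\m)^{3/2}E^{1/2}.
\end{multline*}
\end{proposition}

The term $\nabla\rho(q_k-y)$ in \eqref{beta} comes from the recoil, and it is absent for fixed obstacles. Our task is to choose $\rho$ so that $\beta_k$ is positive wherever the rest of the mass is located.

\subsection{The case of balls}\label{balls}

Suppose that $B_k=\{|x|\le r_k\}$ for all $k$, and take $\rho=\rho_\tau$ as in Remark \ref{rho}. On $\partial B_k(t)$ we have $x-q_k=r_kn$. The integrand in \eqref{beta} is then nonnegative, since the gradient of a convex function is monotone. Keeping only the atom at $y=q_k$, we find
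$$\beta_k\ge\frac{m_kr_k}{\sqrt{\tau^2+r_k^2}} .$$
Let $\tau\to0$ in Proposition \ref{morawetz}, and then let $I$ increase to $\R$. By Remark \ref{rho} and Fatou's lemma, we obtain \eqref{main} with $K=1$.

We now deduce scattering from \eqref{main}, without using the shape of the bodies. By \eqref{newton} and \eqref{main}, the derivatives $\dot p_k$ and $\dot\ell_k$ are integrable on $\R$. So $p_k$ and $\ell_k$ have limits at $\pm\infty$.

For the wave, let $\phi=e^{it\Delta}\phi_0$ with $\phi_0$ in the Schwartz class. Green's formula gives
$$i\frac d{dt}\int u\bar\phi\,dx=\alpha\int|u|^2u\bar\phi\,dx+\int_{\partial\Omega(t)}\partial_nu\,\bar\phi\,d\sigma .$$
The area of $\partial\Omega(t)$ is constant, and $\|\phi\|_{L^4_{t,x}}^2\le\|\phi\|_{L^2_tL^\infty_x}\|\phi_0\|$. Integrating in time and using \eqref{strichartz}, we obtain by duality
\begin{multline*}
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^{-1}(\R^3)}\\
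\lesssim\Big(\int_{t_1}^{t_2}\!\!\int|u|^4\Big)^{3/4}+\Big(\int_{t_1}^{t_2}\!\!\int_{\partial\Omega(t)}|\partial_nu|^2\Big)^{1/2}.
\end{multline*}
By \eqref{main}, $e^{-it\Delta}u(t)$ has limits $u_\pm$ in $H^{-1}(\R^3)$ as $t\to\pm\infty$. It is also bounded in $H^1(\R^3)$, by conservation of $M$ and $E$. Therefore $u_\pm\in H^1(\R^3)$, and by interpolation the convergence holds in $H^s(\R^3)$ for every $s<1$.

\subsection{The case of star-shaped bodies}

For other shapes, $n$ is not parallel to $x-q_k$, and convexity no longer gives a sign to the integrand in \eqref{beta}. The weight $|x|^2$ would give the right sign under \eqref{star}, because its Hessian is a multiple of the identity. But its gradient is unbounded. We use a Lipschitz weight whose Hessian is a multiple of the identity up to a bounded error, the multiple being large near the origin.

\subsubsection{Choice of the weight}

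We superpose the weights of Remark \ref{rho} over many scales. Averaging Morawetz weights over scales is a device used, for other purposes, in \cite{CKSTT08}. For $K>1$ and $0<\tau<1$, let
\begin{equation}\label{weight}
\rho=\rho_\tau+\int_1^K\rho_s\,ds .
\end{equation}
This function satisfies the hypotheses of Proposition \ref{morawetz}, and
\begin{equation}\label{compare}
|\nabla\rho_\tau|\le|\nabla\rho|\le K,\qquad-\Delta^2\rho\ge-\Delta^2\rho_\tau .
\end{equation}

\begin{lemma}\label{sign}
Let $|n|=1$, $|\xi|\le r$ and $\xi\cdot n\ge\gamma>0$. The weight \eqref{weight} satisfies
\begin{align}
n\cdot\big(\nabla\rho(z+\xi)-\nabla\rho(z)\big)&\ge-(r+2)\qquad\text{for all }z\in\R^3,\label{s1}\\
n\cdot\nabla\rho(\xi)&\ge\gamma\log\frac K{1+r}.\label{s2}
\end{align}
\end{lemma}

\begin{proof}
By Remark \ref{rho}, the Hessian of $\int_1^K\rho_s\,ds$ at a point $z$ equals
$$\Big(\int_1^K\frac{ds}{\rho_s(z)}\Big)\mathrm{Id}-\int_1^K\frac{z\otimes z}{\rho_s(z)^3}\,ds .$$
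The first matrix is nonnegative on the pair $(\xi,n)$. The norm of the second is at most
$$\int_0^\infty\frac{|z|^2\,ds}{(s^2+|z|^2)^{3/2}}\le1,$$
whatever the value of $K$. Integrating along the segment from $z$ to $z+\xi$, we see that this part of $\rho$ contributes at least $-r$ to \eqref{s1}. The part $\rho_\tau$ contributes at least $-2$.

For \eqref{s2}, use $\nabla\rho_s(\xi)=\xi/\rho_s(\xi)$ and $\rho_s(\xi)\le s+r$. This gives
$$n\cdot\nabla\rho(\xi)\ge\gamma\int_1^K\frac{ds}{s+r}\ge\gamma\log\frac K{1+r}.\qedhere$$
\end{proof}

\subsubsection{Space-time bounds for the solution}

Let $r=\max_kr_k$ and $m_*=\min_km_k$, and choose
$$K=(1+r)\exp\Big(\frac1\gamma\Big(1+\frac{(r+2)\,\m}{m_*}\Big)\Big).$$
Condition \eqref{star} is invariant under rotations, so Lemma \ref{sign} applies with $\xi=x-q_k$ at every point $x\in\partial B_k(t)$. In \eqref{beta}, use \eqref{s2} for the atom at $y=q_k$ and \eqref{s1} for the rest of $\nu$. We obtain
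$$\beta_k\ge m_k\gamma\log\frac K{1+r}-(r+2)\,\m\ge m_k .$$
Insert this and \eqref{compare} in Proposition \ref{morawetz}. Letting $\tau\to0$, and then letting $I$ increase to $\R$, gives \eqref{main}. The argument of Section \ref{balls} then yields scattering.

\subsubsection{Proof of Proposition \ref{morawetz}}\label{proofmorawetz}

Since $u$ vanishes on the boundary, $\partial_t|u|^2+2\dv j=0$ holds on all of $\R^3$. Together with $p_k=m_k\dot q_k$, this gives $\partial_t\nu+\dv P=0$. Define
$$X=\nabla\rho*\nu,\qquad\mathcal M(t)=\int X\cdot dP=\int X\cdot j\,dx+\sum_kX(t,q_k)\cdot p_k .$$
Then $\partial_tX=-\nabla^2\rho*P$, and $X$ is admissible in Lemma \ref{multiplier}. By the Cauchy--Schwarz inequality, the total variation of $P$ is at most
$$\|u\|\|\nabla u\|+\sum_k|p_k|\le\Big(M+2\sum_km_k\Big)^{1/2}\Big(\|\nabla u\|^2+\sum_k\frac{|p_k|^2}{2m_k}\Big)^{1/2}\le(2\m E)^{1/2}.$$
Since $|X|\le\m\|\nabla\rho\|_\infty$, it follows that
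\begin{equation}\label{Mbound}
2\sup_t|\mathcal M(t)|\le\|\nabla\rho\|_\infty(2\m)^{3/2}E^{1/2}.
\end{equation}

We differentiate the wave part of $\mathcal M$ with \eqref{mult}. As $Lu=\alpha|u|^2u$, the last term of \eqref{mult} equals $\frac\alpha2\int|u|^4\dv X$. We differentiate the body part with \eqref{newton}. The result is
$$\frac{d\mathcal M}{dt}=T_1+T_2+T_3+T_4,$$
where
\begin{align*}
T_1&=\int\partial_tX\cdot dP+2\re\int\nabla X(\nabla u,\nabla\bar u)\,dx+\sum_km_k\nabla X(q_k)(\dot q_k,\dot q_k),\\
T_2&=-\frac12\int(\Delta^2\rho*\nu)|u|^2dx+\frac\alpha2\int(\Delta\rho*\nu)|u|^4dx,\\
T_3&=\sum_k\int_{\partial B_k(t)}\big(X(x)-X(q_k)\big)\cdot n\,|\partial_nu|^2\,d\sigma,\\
T_4&=-\sum_kX(q_k)\cdot\nabla_{q_k}\mathcal W .
\end{align*}

For $T_1$, write $P=\mathsf v\,\nu$. Here $\mathsf v=2j/|u|^2$ on the absolutely continuous part of $\nu$, and $\mathsf v(q_k)=\dot q_k$. Finiteness of the energy gives $\mathsf v\in L^2(\nu)$. The matrix $\nabla X=\nabla^2\rho*\nu$ is symmetric and nonnegative. Splitting $\bar u\nabla u$ into real and imaginary parts, we get, where $u\neq0$,
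$$2\re\nabla X(\nabla u,\nabla\bar u)\ge\frac{2\,\nabla X(j,j)}{|u|^2}=\nabla X(\mathsf v,\mathsf v)\,\frac{|u|^2}2 .$$
Since $\nabla^2\rho$ is even, we can symmetrize in $x$ and $y$:
\begin{align*}
T_1&\ge\iint\nabla^2\rho(x-y)\big(\mathsf v(x),\mathsf v(x)-\mathsf v(y)\big)\,d\nu(x)d\nu(y)\\
&=\frac12\iint\nabla^2\rho(x-y)\big(\mathsf v(x)-\mathsf v(y),\mathsf v(x)-\mathsf v(y)\big)\,d\nu(x)d\nu(y)\ge0 .
\end{align*}

For $T_2$, we have $\Delta\rho\ge0$, $\Delta^2\rho\le0$ and $\nu\ge\frac12|u|^2dx$. Hence
$$T_2\ge-\frac14\iint\Delta^2\rho(x-y)|u(x)|^2|u(y)|^2\,dxdy .$$
By \eqref{beta}, the term $T_3$ equals $\sum_k\int_{\partial B_k(t)}\beta_k|\partial_nu|^2d\sigma$.

Finally, let $e_{kl}=(q_k-q_l)/|q_k-q_l|$. Since $W_{kl}'\le0$,
$$T_4=\sum_{k<l}\big|W_{kl}'(|q_k-q_l|)\big|\int e_{kl}\cdot\big(\nabla\rho(q_k-y)-\nabla\rho(q_l-y)\big)\,d\nu(y).$$
The integrand is nonnegative by convexity. As $\rho$ is radial, it equals $|\nabla\rho(q_k-q_l)|$ at $y=q_k$ and at $y=q_l$. So the integral is at least $(m_k+m_l)|\nabla\rho(q_k-q_l)|$.

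Integrating $d\mathcal M/dt$ over $I$ and using \eqref{Mbound} proves Proposition \ref{morawetz}. This completes the proof of Theorem \ref{scattering}.\qed

\end{document}
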